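\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmcount}{Theorem~\ref{thm:count}}
\newtheorem*{thmcircuit}{Theorem~\ref{thm:circuit}}
\newtheorem*{thmlower}{Theorem~\ref{thm:lower}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\cube}{\{0,1\}^n}

\begin{document}

\title{{\bf The Circuit Size of Total Functions\\ with Low Quantum Query Complexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Boolean function is {\em total} if it is defined on the entire hypercube. We prove that every total Boolean function computed by a bounded-error quantum algorithm with $T$ queries has a classical circuit of size $2^{O(T\log T)}$, whatever its number of variables. This is tight up to the constant in the exponent, and it improves the bound of $2^{O(T^2\log T)}$ that follows from a theorem of Ambainis and de Wolf (Comput.~Complexity,~2014).

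We also show that for $n \geq d^2$, the total functions on $n$ variables of approximate degree at most $d$ form a class of VC dimension $2^{\Theta(d\log d)}\cdot\log n$.
\end{abstract}

\section{Introduction}

The query complexity of a function $f:\cube\to\{0,1\}$ measures the number of times an algorithm has to access the input in order to evaluate $f$. The computation performed between the queries is free of charge. Nevertheless, few queries force the function to be simple, and it is natural to ask how large a Boolean circuit may be needed for a function that can be evaluated with $T$ queries.

In most query models the answer is $2^{\Theta(T)}$. A decision tree of depth $T$ is already a circuit of size $O(2^T)$. A total function of randomized query complexity $T$ depends on $2^{O(T)}$ variables~\cite{Simon83,Nisan91}, and is therefore the majority of $2^{O(T)}$ such trees. A function computed by an {\em exact} quantum algorithm with $T$ queries has degree at most $2T$~\cite{BBCMW01}, and so it has only $2^{O(T)}$ nonzero Fourier coefficients (see~\cite{ODonnell14}).

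Bounded-error quantum algorithms are different, because a single query can be spread over all the variables. Beals, Buhrman, Cleve, Mosca, and de Wolf~\cite{BBCMW01} showed that the acceptance probability of a $T$-query algorithm is a polynomial of degree at most $2T$. Evaluating this polynomial gives a circuit of size $n^{O(T)}$, and for partial functions nothing better is possible (see Section~\ref{sec:lower}). For total functions there are bounds that do not involve $n$. The simulation of Aaronson et al.~\cite{ABKRT21} gives a decision tree of depth $O(T^4)$. A better bound comes from the work of Ambainis and de Wolf~\cite{AdW14}, who proved that a total function of approximate degree $d$ depends on at most $2^{O(d\log d)}$ variables. Together with~\cite{BBCMW01}, this gives a circuit of size $2^{O(T^2\log T)}$. They also constructed $T$-query functions that depend on $2^{\Omega(T\log T)}$ variables, so the known bounds differ almost quadratically in the exponent.

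More is known if the circuit may err on a small constant fraction of the inputs. The total influence of $f$ is $O(T)$~\cite{Shi00}, so by a theorem of Kelman et al.~\cite{KKLMS20} its spectrum is concentrated on $2^{O(T\log T)}$ coefficients. The approximation and learning of bounded low-degree polynomials under the uniform distribution were studied in~\cite{DFKO07,EI22}. Such approximations do not determine the function. For example, Grover's algorithm~\cite{Grover96} computes the AND of $\Omega(T^2)$ variables, which differs from the zero function on a $2^{-\Omega(T^2)}$ fraction of the inputs.

\subsection{Our Results}

We denote by $Q(f)$ the bounded-error quantum query complexity of $f$ and by $\adeg(f)$ its approximate degree. All Boolean functions are total unless stated otherwise.

\paragraph{Circuit size.}
Our main result closes the gap described above.

\begin{theorem}\label{thm:circuit}
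For every $n$ and $T\geq2$, every function $f:\cube\to\{0,1\}$ with $Q(f)\leq T$ is computed by a Boolean circuit of size $2^{O(T\log T)}$.
\end{theorem}

Equivalently, a function that requires circuits of size $S$ requires $\Omega(\log S/\log\log S)$ quantum queries. The earlier results give only the square root of this bound. A function that depends on $n$ variables satisfies $S\geq n-1$, so the theorem contains the bound $Q(f)=\Omega(\log n/\log\log n)$ of~\cite{AdW14}.

\paragraph{The number of functions.}
We next consider the larger class of functions of low approximate degree. Here the theorem of~\cite{AdW14} gives a description of every function by $2^{O(d\log d)}\cdot\log n+2^{O(d^2\log d)}$ bits. We show that the second term is not needed.

\begin{theorem}\label{thm:count}
For all $n,d\geq2$, the number of functions $f:\cube\to\{0,1\}$ with $\adeg(f)\leq d$ is at most $n^{2^{O(d\log d)}}$.
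\end{theorem}

\paragraph{Tightness.}
Both theorems are optimal up to the hidden constants. This follows from the addressing function of~\cite{AdW14} by standard counting, and we include the short proof.

\begin{theorem}\label{thm:lower}
For every sufficiently large $T$ and every $n\geq T^2$, the class of functions $f:\cube\to\{0,1\}$ with $Q(f)\leq T$ has VC dimension at least $2^{\Omega(T\log T)}\cdot\log n$, and it contains a function that requires circuits of size $2^{\Omega(T\log T)}$.
\end{theorem}

As a consequence, we determine the number of examples needed to learn these classes under an arbitrary distribution.

\begin{corollary}\label{cor:learn}
For every sufficiently large $d$ and every $n\geq d^2$, the class of functions on $n$ variables with $\adeg(f)\leq d$ has VC dimension $2^{\Theta(d\log d)}\cdot\log n$. This is also its sample complexity in the PAC model with small constant error and confidence parameters. The same holds for the class of functions with $Q(f)\leq d$.
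\end{corollary}

\paragraph{What is not proved.}
We have not found the circuit question posed explicitly in the literature, and the earlier bounds quoted above are the best that we could derive from known results. Our results fall short of two stronger statements. First, we do not prove Theorem~\ref{thm:circuit} with approximate degree in place of quantum query complexity. We show only that a counterexample would imply $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ (Proposition~\ref{prop:np}). Second, we do not know whether every total function of approximate degree $d$ is approximated {\em pointwise} by a polynomial of spectral norm $2^{O(d\log d)}$. We construct a polynomial of this norm, but it is guaranteed to approximate only the averages of $f$ over subcubes of co-dimension $\mathrm{poly}(d)$.

\subsection{Overview of Proofs}

\subsubsection{Counting Functions of Low Approximate Degree}

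We encode a function by a short signed sum of characters and argue that distinct functions receive distinct encodings. This counting scheme was used by Haviv and Regev~\cite{HR16} for Fourier-sparse functions. There, the sum is obtained by sampling as in~\cite{BS92}, and it identifies the function because distinct functions are far apart. In our setting distinct functions can be very close, so we use another notion of approximation.

Let $p$ be a polynomial of degree $d$ that approximates $f$, and discard its Fourier coefficients of magnitude below $\tau$. By Parseval's theorem, $O(1/\tau^2)$ coefficients remain. The discarded part may be large at some points. However, the average of $p$ over a subcube of co-dimension $k$ involves at most $(k+1)^d$ coefficients, so it hardly changes when $\tau\ll(k+1)^{-d}$. Since $f$ is total, every input lies in a subcube of co-dimension $\mathrm{poly}(d)$ on which $f$ is constant. It follows that the averages for $k=\mathrm{poly}(d)$ determine $f$.

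\subsubsection{From Short Descriptions to Small Circuits}

A short description is not yet a small circuit. To recover $f(x)$ from the averages one needs a certificate for $x$, and an exhaustive search for it is too expensive. Here we use the quantum algorithm. Let $w_i(x)$ be the total weight that its queries put on the $i$th variable on input $x$. The functions $w_i$ are non-negative polynomials of degree at most $2T$ whose sum is $T$. Hence all of them can be truncated as above, leaving $2^{O(T\log T)}$ terms altogether.

The circuit maintains a small set $K$ of variables, initially empty, and considers the subcube of the inputs that agree with $x$ on $K$. In each round it estimates the average acceptance probability on this subcube and casts a vote accordingly. It then adds to $K$ all the variables of large average weight. Using the hybrid argument of Bennett et al.~\cite{BBBV97}, we show that whenever the vote is wrong, a new variable from a fixed certificate of $x$ enters $K$. There are thus few wrong votes, and the circuit outputs the majority.

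Repeatedly reading the variables of large weight or influence is a familiar way to simulate quantum algorithms (see, e.g.,~\cite{AA14}). The point here is that on total functions the process is correct on every input and needs only the truncated polynomials.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and all logarithms are in base $2$. Circuits consist of arbitrary gates of fan-in two and may use the constants $0$ and $1$. The {\em size} of a circuit is its number of gates.

\subsection*{Fourier Expansion and Subcube Averages}

Every function $g:\cube\to\R$ has a unique expansion $g=\sum_{S\subseteq[n]}\hat g(S)\cdot\chi_S$, where $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. Its {\em degree} is the largest size of a set $S$ with $\hat g(S)\neq0$, and its {\em spectral norm} is $\sum_S|\hat g(S)|$. By Parseval's theorem, $\sum_S\hat g(S)^2=\Ex[g^2]$, where the expectation is over a uniform input.

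For $K\subseteq[n]$ and $x\in\cube$, let $A_Kg(x)$ denote the average of $g(y)$ over all $y\in\cube$ that agree with $x$ on $K$. Averaging each character separately gives
\begin{equation}\label{eq:average}
A_Kg(x)=\sum_{S\subseteq K}\hat g(S)\cdot\chi_S(x).
\end{equation}

\subsection*{Approximate Degree and Certificates}

The {\em approximate degree} of $f:\cube\to\{0,1\}$ is the least degree of a function $p:\cube\to\R$ with $|p(x)-f(x)|\leq1/3$ for all $x$. A set $P\subseteq[n]$ is a {\em certificate} for $x$ if $f(y)=f(x)$ for every $y$ that agrees with $x$ on $P$.

Nisan~\cite{Nisan91} proved that every input has a certificate of size at most the square of the block sensitivity of $f$. Nisan and Szegedy~\cite{NS94} proved that the block sensitivity is at most $6\cdot\adeg(f)^2$. We use the combination of these two results.

\begin{proposition}[\cite{Nisan91,NS94}]\label{prop:cert}
If $f:\cube\to\{0,1\}$ satisfies $\adeg(f)\leq d$, then every $x\in\cube$ has a certificate of size at most $36d^4$.
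\end{proposition}

\subsection*{Quantum Query Algorithms}

A quantum algorithm with $T$ queries acts on a finite-dimensional space with orthonormal basis $|i,b,z\rangle$, where $i\in[n]$, $b\in\{0,1\}$, and $z$ labels the workspace. It consists of a unit vector $\psi_0$, unitaries $U_1,\ldots,U_T$, and an orthogonal projection $\Pi_{\mathrm{acc}}$. On input $x$ its states are
\[
\psi_0(x)=\psi_0,\qquad \psi_{t+1}(x)=U_{t+1}O_x\psi_t(x),\qquad\text{where }O_x|i,b,z\rangle=|i,b\oplus x_i,z\rangle.
\]
Its {\em acceptance probability} is $p(x)=\|\Pi_{\mathrm{acc}}\psi_T(x)\|^2$. The algorithm {\em computes} $f$ if $|p(x)-f(x)|\leq1/3$ for all $x$, and $Q(f)$ is the least number of queries of an algorithm that computes $f$.

Let $\Pi_i$ be the projection onto the span of the basis vectors whose first entry is $i$. The {\em query weight} of the $i$th variable is
\[
w_i(x)=\sum_{t=0}^{T-1}\|\Pi_i\psi_t(x)\|^2.
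\]
Note that $w_i(x)\geq0$ and $\sum_{i\in[n]}w_i(x)=T$ for every $x$. We need the following two standard facts.

\begin{claim}[\cite{BBCMW01}]\label{claim:degree}
The functions $p,w_1,\ldots,w_n$ have degree at most $2T$. In particular, $\adeg(f)\leq2Q(f)$.
\end{claim}

\begin{proof}
The entries of $O_x$ have degree at most $1$ in $x$, so those of $\psi_t(x)$ have degree at most $t$. Each of the functions is a sum of Hermitian forms in these entries.
\end{proof}

\begin{claim}[\cite{BBBV97}]\label{claim:hybrid}
Suppose that an algorithm with $T \geq 1$ queries computes $f$. If $y$ and $y'$ agree outside a set $B\subseteq[n]$ and $f(y)\neq f(y')$, then $\sum_{i\in B}w_i(y)\geq1/(144T)$.
\end{claim}

\begin{proof}
Put $\Pi_B=\sum_{i\in B}\Pi_i$. Since $O_{y'}-O_y=(O_{y'}-O_y)\Pi_B$, we have
\[
\|\psi_{t+1}(y')-\psi_{t+1}(y)\|\leq\|\psi_t(y')-\psi_t(y)\|+2\|\Pi_B\psi_t(y)\|.
\]
Summing over $t$ and applying the Cauchy-Schwarz inequality, we get
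\[
\frac13\leq|p(y')-p(y)|\leq2\|\psi_T(y')-\psi_T(y)\|\leq4\Big(T\cdot\sum_{i\in B}w_i(y)\Big)^{1/2}. \qedhere
\]
\end{proof}

\section{The Number of Functions of Low Approximate Degree}

In this section we prove Theorem~\ref{thm:count}. We first show that the subcube averages of a low-degree function are captured by a short signed sum of characters. The length of the sum does not depend on $n$.

\begin{lemma}\label{lemma:round}
Let $g:\cube\to\R$ have degree at most $d$, let $k \geq 1$ be an integer, let $\eta>0$, and put $\tau=\eta/(k+1)^d$. There exists a multiset $\calF$ of at most $\Ex[g^2]/\tau^2$ subsets of $[n]$, each of size at most $d$, with signs $a_S\in\{\pm1\}$, such that the function
\[
\tilde g=\tau\cdot\sum_{S\in\calF}a_S\cdot\chi_S
\]
satisfies $|A_K\tilde g(x)-A_Kg(x)|\leq\eta$ for every $x\in\cube$ and every $K\subseteq[n]$ of size at most $k$.
\end{lemma}

\begin{proof}
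Include every set $S$ in $\calF$ with multiplicity $m_S=\lfloor|\hat g(S)|/\tau\rfloor$ and with the sign of $\hat g(S)$. As the multiplicities are non-negative integers, Parseval's theorem gives
\[
|\calF|=\sum_Sm_S\leq\sum_Sm_S^2\leq\frac{\Ex[g^2]}{\tau^2}.
\]
The function $\tilde g-g$ has degree at most $d$, and each of its Fourier coefficients has magnitude at most $\tau$. A set $K$ of size at most $k$ has at most $(k+1)^d$ subsets of size at most $d$. By~\eqref{eq:average}, it follows that $|A_K(\tilde g-g)(x)|\leq\tau\cdot(k+1)^d=\eta$.
\end{proof}

The next lemma recovers a Boolean function from estimates of its subcube averages.

\begin{lemma}\label{lemma:recover}
Let $f:\cube\to\{0,1\}$ be a function for which every input has a certificate of size at most $C$. Let $q:\cube\to\R$ satisfy $|A_Kq(x)-A_Kf(x)|<1/2$ for every $x$ and every $K$ of size at most $2C$. Then, for every $x$,
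\begin{equation}\label{eq:recover}
f(x)=1\quad\Longleftrightarrow\quad\exists K\ \forall K':\ A_{K\cup K'}\,q(x)>1/2,
\end{equation}
where $K$ and $K'$ range over the subsets of $[n]$ of size at most $C$.
\end{lemma}

\begin{proof}
Let $P$ be a certificate for $x$ of size at most $C$, and notice that $A_Lf(x)=f(x)$ whenever $L\supseteq P$. If $f(x)=1$, then the choice $K=P$ gives $A_{K\cup K'}\,q(x)>1/2$ for every $K'$. If $f(x)=0$, then for every $K$ the choice $K'=P$ gives $A_{K\cup K'}\,q(x)<1/2$.
\end{proof}

We are ready to prove the counting result, restated below.

\begin{thmcount}
For all $n,d\geq2$, the number of functions $f:\cube\to\{0,1\}$ with $\adeg(f)\leq d$ is at most $n^{2^{O(d\log d)}}$.
\end{thmcount}

\begin{proof}
Put $C=36d^4$. Given $f$, take a function $p$ of degree at most $d$ with $|p-f|\leq1/3$ everywhere. Apply Lemma~\ref{lemma:round} to $p$ with $k=2C$ and $\eta=1/7$. Since $|p|\leq4/3$, the resulting function $\tilde p$ has at most
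\[
M=98\cdot(2C+1)^{2d}=2^{O(d\log d)}
\]
terms. For every $x$ and every $K$ of size at most $2C$, we have
\[
|A_K\tilde p(x)-A_Kf(x)|\leq\frac17+\frac13<\frac12.
\]
By Proposition~\ref{prop:cert} and Lemma~\ref{lemma:recover}, the function $\tilde p$ determines $f$.

The value of $\tau$ depends only on $d$, so $\tilde p$ is specified by a list of at most $M$ signed subsets of $[n]$ of size at most $d$. The number of such lists is at most $(2(n+1)^d+1)^M=n^{2^{O(d\log d)}}$.
\end{proof}

\subsection{Consequences}

We first derive the result on learning. Its lower bound relies on Theorem~\ref{thm:lower}, proved in Section~\ref{sec:lower}.

\begin{proof}[Proof of Corollary~\ref{cor:learn}]
The VC dimension of a finite class is at most the logarithm of its size. By Claim~\ref{claim:degree}, both classes consist of functions with $\adeg(f)\leq2d$, so the upper bound follows from Theorem~\ref{thm:count}. Both classes contain all the functions with $Q(f)\leq\lfloor d/2\rfloor$, so the lower bound follows from Theorem~\ref{thm:lower}. Finally, for sufficiently small constant error and confidence parameters, the PAC sample complexity of a class is within a constant factor of its VC dimension~\cite{BEHW89}.
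\end{proof}

The form of~\eqref{eq:recover} also shows that it would be hard to refute the analogue of Theorem~\ref{thm:circuit} for approximate degree.

\begin{proposition}\label{prop:np}
If $\mathsf{NP}\subseteq\mathsf{P/poly}$, then for every $d\geq2$, every $f:\cube\to\{0,1\}$ with $\adeg(f)\leq d$ has a circuit of size $2^{O(d\log d)}$.
\end{proposition}

\begin{proof}
Let $q=\tilde p$ and $M$ be as in the proof of Theorem~\ref{thm:count}, and let $J$ be the set of at most $dM$ variables that occur in $q$. In~\eqref{eq:recover} it suffices to let $K$ and $K'$ range over subsets of $J$. After renaming the variables of $J$, the right-hand side of~\eqref{eq:recover} is a fixed $\Sigma_2^p$ predicate of the list of terms of $q$, the integers $1/\tau$ and $C$, and the restriction of $x$ to $J$. These data have total length $2^{O(d\log d)}$. The assumption implies that $\Sigma_2^p\subseteq\mathsf{P/poly}$. Hardwiring everything except $x$ into a polynomial-size circuit for the predicate completes the proof.
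\end{proof}

\section{The Circuit Size of Functions of Low Quantum Query Complexity}

We now turn to circuits, and prove Theorems~\ref{thm:circuit} and~\ref{thm:lower}.

\subsection{Upper Bound}

The following lemma says that if a subcube around $x$ gives a poor estimate of $f(x)$, then on a typical point of the subcube the algorithm puts noticeable weight on the unfixed part of every certificate for $x$.

\begin{lemma}\label{lemma:progress}
Let $w_1,\ldots,w_n$ be the query weights of an algorithm with at most $T$ queries that computes $f:\cube\to\{0,1\}$, where $T \geq 1$. For every $x\in\cube$, every certificate $P$ for $x$, and every $K\subseteq[n]$,
\[
\sum_{i\in P\setminus K}A_Kw_i(x)\geq\frac{|A_Kf(x)-f(x)|}{144T}.
\]
\end{lemma}

\begin{proof}
Let $y$ be uniformly distributed over the inputs that agree with $x$ on $K$. The probability that $f(y)\neq f(x)$ is exactly $|A_Kf(x)-f(x)|$. Suppose that this event occurs, and let $y'$ agree with $x$ on $P$ and with $y$ elsewhere. Then $f(y')=f(x)\neq f(y)$, and $y$ and $y'$ agree outside $P\setminus K$. By Claim~\ref{claim:hybrid}, $\sum_{i\in P\setminus K}w_i(y)\geq1/(144T)$. For all other $y$ this sum is non-negative, so the lemma follows by taking the expectation.
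\end{proof}

\begin{thmcircuit}
For every $n$ and $T\geq2$, every function $f:\cube\to\{0,1\}$ with $Q(f)\leq T$ is computed by a Boolean circuit of size $2^{O(T\log T)}$.
\end{thmcircuit}

\begin{proof}
Fix an algorithm with at most $T$ queries that computes $f$. Let $p$ be its acceptance probability and let $w_1,\ldots,w_n$ be its query weights. Put
\[
C=576T^4,\qquad\eta=\frac1{5184\,TC},\qquad k=\frac{2CT}{\eta},\qquad\tau=\frac{\eta}{(k+1)^{2T}}.
\]
By Claim~\ref{claim:degree} and Proposition~\ref{prop:cert}, every input has a certificate of size at most $C$.

Apply Lemma~\ref{lemma:round} with degree $2T$ and the above $k$ and $\eta$ to each of $p,w_1,\ldots,w_n$, and denote the resulting functions by $\tilde p,\tilde w_1,\ldots,\tilde w_n$. At every point we have $p^2\leq1$ and $\sum_iw_i^2\leq(\sum_iw_i)^2\leq T^2$. Therefore, the total number of terms in all these $n+1$ functions is at most
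\begin{equation}\label{eq:terms}
M=\frac{1+T^2}{\tau^2}=2^{O(T\log T)}.
\end{equation}

Consider the following deterministic procedure on input $x\in\cube$.
\begin{enumerate}
\item Set $K_0=\emptyset$.
\item For $r=0,1,\ldots,2C$, set $b_r=1$ if $A_{K_r}\tilde p(x)>1/2$ and $b_r=0$ otherwise, and set
\[
K_{r+1}=K_r\cup\{i\in[n]\mid A_{K_r}\tilde w_i(x)\geq2\eta\}.
\]
\item Output the majority of the votes $b_0,\ldots,b_{2C}$.
\end{enumerate}
We first check that the sets remain small enough for Lemma~\ref{lemma:round} to apply.

\begin{claim}\label{claim:size}
For every $0\leq r\leq2C$, it holds that $|K_r|\leq rT/\eta\leq k$.
\end{claim}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Assume the claim for some $r<2C$. Then $|K_r|\leq k$, so every $i\in K_{r+1}\setminus K_r$ satisfies
\[
A_{K_r}w_i(x)\geq A_{K_r}\tilde w_i(x)-\eta\geq\eta.
\]
The numbers $A_{K_r}w_i(x)$ are non-negative and sum to at most $T$. Hence there are at most $T/\eta$ such indices.
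\end{proof}

\begin{claim}\label{claim:votes}
There are at most $C$ values of $r$ for which $b_r\neq f(x)$.
\end{claim}

\begin{proof}
Fix a certificate $P$ for $x$ of size at most $C$. Suppose that $b_r\neq f(x)$, and so $|A_{K_r}\tilde p(x)-f(x)|\geq1/2$. By Claim~\ref{claim:size}, we have $|A_{K_r}\tilde p(x)-A_{K_r}p(x)|\leq\eta\leq1/12$. Since $|p-f|\leq1/3$ everywhere, it follows that
\[
|A_{K_r}f(x)-f(x)|\geq\frac12-\frac1{12}-\frac13=\frac1{12}.
\]
Lemma~\ref{lemma:progress} now gives
\[
\sum_{i\in P\setminus K_r}A_{K_r}w_i(x)\geq\frac1{1728\,T}=3\eta C.
\]
Thus some $i\in P\setminus K_r$ satisfies $A_{K_r}w_i(x)\geq3\eta$. Using Claim~\ref{claim:size} again, we get $A_{K_r}\tilde w_i(x)\geq2\eta$, and therefore $i\in K_{r+1}$.

We have shown that every wrong vote adds an element to the non-decreasing sequence of sets $P\cap K_r$. This can happen at most $|P|\leq C$ times.
\end{proof}

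There are $2C+1$ votes, so by Claim~\ref{claim:votes} the procedure outputs $f(x)$ on every input $x$.

It remains to implement the procedure by a circuit. Let $J$ be the set of indices $i$ for which $\tilde w_i$ has at least one term. By~\eqref{eq:terms} we have $|J|\leq M$, and every $K_r$ is contained in $J$. The circuit represents $K_r$ by one indicator bit for each element of $J$. The indicator of any other index is the constant $0$.

Let $\tilde g=\tau\sum_{S\in\calF}a_S\chi_S$ be either $\tilde p$ or one of the functions $\tilde w_i$ with $i\in J$. By~\eqref{eq:average},
\[
\frac1\tau\cdot A_{K_r}\tilde g(x)=\sum_{S\in\calF}a_S\cdot\chi_S(x)\cdot\mathbf{1}[S\subseteq K_r].
\]
Every summand lies in $\{-1,0,1\}$ and is determined by the parity of at most $2T$ input bits and the AND of at most $2T$ indicator bits. It can thus be computed with $O(T)$ gates. Adding the summands and comparing the result with a hardwired threshold takes $O(|\calF|\log M)$ gates.

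One round therefore costs $O(M\cdot(T+\log M))$ gates, including the update of the indicator bits. The $2C+1$ rounds and the final majority together have size $M\cdot\mathrm{poly}(T)=2^{O(T\log T)}$, as required.
\end{proof}

\subsection{Lower Bound}\label{sec:lower}

The lower bounds use the addressing scheme of Ambainis and de Wolf~\cite{AdW14}, in which $O(k)$ quantum queries read and verify an address of $k\log k$ bits.

\begin{thmlower}
For every sufficiently large $T$ and every $n\geq T^2$, the class of functions $f:\cube\to\{0,1\}$ with $Q(f)\leq T$ has VC dimension at least $2^{\Omega(T\log T)}\cdot\log n$, and it contains a function that requires circuits of size $2^{\Omega(T\log T)}$.
\end{thmlower}

\begin{proof}
Let $k=2^\ell$ satisfy $k^2\leq n/4$, and put $m=n-k^2$. An {\em address} is a tuple $\alpha=(\alpha_1,\ldots,\alpha_k)$ of vectors in $\Fset_2^\ell$, so there are $k^k$ addresses. Let $H(\alpha)\in\{0,1\}^{k^2}$ be the concatenation of the $k$ Hadamard codewords $(\langle\alpha_j,z\rangle)_{z\in\Fset_2^\ell}$. For every map $\pi$ from the addresses to $[m]$, define $f_\pi:\{0,1\}^{k^2}\times\{0,1\}^m\to\{0,1\}$ by
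\[
f_\pi(u,v)=\begin{cases}v_{\pi(\alpha)}&\text{if $u=H(\alpha)$ for some address $\alpha$,}\\0&\text{otherwise.}\end{cases}
\]

To compute $f_\pi$, run the one-query algorithm of Bernstein and Vazirani~\cite{BV97} on each of the $k$ blocks of $u$. This produces an address $\alpha$, and if $u$ lies in the image of $H$ then $u=H(\alpha)$ with certainty. Next, use Grover's algorithm~\cite{Grover96,BBHT98} to look for a position in which $u$ and $H(\alpha)$ differ. With $O(k)$ queries, it finds such a position with probability at least $2/3$ if one exists, and it never reports a false one. Output $0$ if a position is found, and otherwise query and output $v_{\pi(\alpha)}$. This shows that $Q(f_\pi)\leq ck$ for an absolute constant $c\geq2$. We take $k$ to be the largest power of $2$ with $ck\leq T$. Then $k=\Theta(T)$ and indeed $k^2\leq n/4$.

For $1\leq j\leq\lfloor\log m\rfloor$, let $v^{(j)}\in\{0,1\}^m$ be the vector whose $i$th entry is the $j$th least significant bit of $i-1$. The value of $f_\pi$ at $(H(\alpha),v^{(j)})$ is the $j$th bit of $\pi(\alpha)-1$. Hence these $k^k\cdot\lfloor\log m\rfloor$ points are shattered by the functions $f_\pi$, which proves the first assertion.

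For the second assertion, observe that the restrictions $u\mapsto f_\pi(u,v^{(1)})$ form $2^{k^k}$ distinct functions on $k^2$ variables. The number of circuits of size at most $s$ on $k^2$ variables is $2^{O(s\log(s+k))}$. So one of these restrictions, and with it the corresponding function $f_\pi$, requires circuits of size $\Omega(k^k/(k\log k))=2^{\Omega(T\log T)}$.
\end{proof}

We finally note that totality is essential in Theorem~\ref{thm:circuit}. Take $T$ blocks of length $n/T$, a power of $2$, with the promise that every block is a Hadamard codeword. No verification is needed, so $T$ queries evaluate an arbitrary Boolean function of the $(n/T)^T$ possible addresses. For $n\geq T^2$ and large $T$, the same counting gives a partial function all of whose total extensions require circuits of size $n^{\Omega(T)}$.

\vspace{-1em}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
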